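\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rico}{\mathring{\operatorname{Ric}}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\J}{\mathcal J}
\newcommand{\sphm}{\mathbf S^m}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\title[Almost Einstein metrics and scalar-curvature rigidity]{Almost Einstein metrics and quantitative scalar-curvature rigidity}
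\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21, 53C25; Secondary 53C18, 53C24, 53E20}
\keywords{Yamabe invariant, Einstein metrics, Llarull's theorem, Ricci--DeTurck flow}

\begin{abstract}
We prove that on every closed manifold of dimension $m\ge3$ with Yamabe invariant $\sigma(M)\le0$, Yamabe's minimax procedure produces metrics that are asymptotically Einstein in $L^1$. That is, there are unit-volume metrics $g_i$ of constant scalar curvature with $\scal_{g_i}\to\sigma(M)$ and
\[
\int_M\Big|\Ric_{g_i}-\frac{\sigma(M)}m\,g_i\Big|\,dV_{g_i}\longrightarrow0 .
\]
No curvature, diameter, noncollapsing or spin hypothesis is made. More precisely, if a conformal class is within $\delta$ of $\sigma(M)$, then within quasiconformal distance $\eta$ of it there is a Yamabe metric whose trace-free Ricci tensor has $L^1$ norm at most $C_m\delta/\eta$. Applications include an almost Einstein conclusion for near equality in Llarull's theorem for area-decreasing maps, and a quantitative form of Ricci-flat rigidity for manifolds with mean-convex boundary.
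\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rigidity theorems for scalar curvature usually end with an Einstein metric. In Llarull's theorem \cite{Ll98} it is the round metric. On a closed manifold with no metric of positive scalar curvature, every metric with $\scal\ge0$ is Ricci-flat, by an argument of Bourguignon; see \cite{KW75}. Building on Zhang \cite{Zh20}, Liu \cite{Liu26} proved versions of both statements for complete noncompact spin manifolds, allowing mean-convex boundary, and found a sharp quantitative form of the first. His extremal examples reach the sharp constant only at infinity, and the equality case is left unclassified.

This is typical. Extremal metrics often fail to exist, and the classical rigidity arguments say nothing about the Ricci curvature of a metric that is only almost extremal. The oldest instance is Yamabe's proposal \cite{Ya60} to construct Einstein metrics by a minimax procedure. For a closed $m$-manifold $M$ with $m\ge3$, put $a=4(m-1)/(m-2)$ and
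\[
Y(g)=\inf_{w>0}\frac{\int_M(a|dw|^2+\scal_g w^2)\,dV_g}{\big(\int_Mw^{2m/(m-2)}dV_g\big)^{(m-2)/m}},\qquad \sigma(M)=\sup_gY(g).
\]
The number $\sigma(M)$ is the \emph{Yamabe invariant}. If $Y(g)\le0$, the conformal class of $g$ contains exactly one unit-volume metric of constant scalar curvature, its \emph{Yamabe metric}, and the constant is $Y(g)$. The following classical result is our point of departure.

\begin{theorem}[{see \cite{Sch89}}]\label{thm:classical}
If $Y(g)=\sigma(M)\le0$, then the Yamabe metric conformal to $g$ is Einstein.
\end{theorem}

The supremum is often not attained, since many manifolds carry no Einstein metric. One therefore asks for a maximizing sequence that solves the Einstein equation asymptotically. General variational principles, such as Ekeland's \cite{Ek74}, are applied in a topology that controls curvature. They then make the trace-free Ricci tensor $\Rico$ small only in a norm of negative order; see Anderson's study \cite{An99} of Yamabe metrics on three-manifolds. The Ricci flow improves the equation, but it may become singular after an arbitrarily short time. Good maximizing sequences are known where $\sigma(M)$ has been computed by other means, for example on three-manifolds after Perelman \cite{KL08} and on complex surfaces after LeBrun \cite{LeB99}. We know of no general result in dimension $m\ge4$ that makes the Ricci tensor itself close to Einstein in an integral norm.

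Our main theorem supplies one in every dimension.

\begin{mthm}\label{A}
Let $M$ be a closed manifold of dimension $m\ge3$ with $\sigma(M)\le0$. There are smooth unit-volume metrics $g_i$ of constant scalar curvature such that
\[
\scal_{g_i}\longrightarrow\sigma(M),\qquad
\int_M\Big|\Ric_{g_i}-\frac{\sigma(M)}m\,g_i\Big|\,dV_{g_i}\longrightarrow0 .
\]
\end{mthm}

In fact every maximizing sequence is close to such a sequence. We call $\tilde g$ \emph{$\eta$-quasiconformal} to $g$ if it is conformal to a metric $g'$ with $|g'-g|_g\le\eta$ everywhere.

\begin{mthm}\label{B}
There are constants $\eta_m,C_m>0$, depending only on $m\ge3$, with the following property. Let $(M,g_M)$ be a closed $m$-manifold with $\sigma(M)\le0$ and $Y(g_M)\ge\sigma(M)-\delta$, where $\delta>0$. For every $\eta\in(0,\eta_m]$ there is a smooth Yamabe metric $\tilde g$, $\eta$-quasiconformal to $g_M$, such that
\[
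\scal_{\tilde g}\ge\sigma(M)-2\delta,\qquad
\int_M|\Rico_{\tilde g}|\,dV_{\tilde g}\le C_m\,\frac\delta\eta .
\]
\end{mthm}

The constants do not depend on the topology of $M$ or on the geometry of $g_M$. Neither the change of conformal class nor the restriction on the exponent can simply be dropped.

\begin{proposition}\label{prop:sharp}
\textup{(1)} On $\mathbf T^m$ there are Yamabe metrics with $\scal\to\sigma(\mathbf T^m)=0$ and $\int|\Rico|\,dV\to\infty$.

\textup{(2)} For $m=4$, Theorem~\ref{A} is false with the $L^2$ norm in place of the $L^1$ norm.
\end{proposition}

Closed oriented manifolds of positive simplicial volume have $\sigma(M)<0$, by the recent proof of Gromov's integral inequality \cite{OAI}. They include all closed oriented negatively curved manifolds. Rescaling the metrics of Theorem~\ref{A} gives the following.

\begin{corollary}
Every closed oriented manifold of dimension $m\ge3$ with positive simplicial volume carries metrics $g_i$ with $\scal_{g_i}=-m(m-1)$, whose volumes converge to the infimum among such metrics, and such that $\int_M|\Ric_{g_i}+(m-1)g_i|\,dV_{g_i}\to0$.
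\end{corollary}

The method also applies to Llarull's problem. A smooth map $\Phi\colon M\to\sphm$ is \emph{area-decreasing} if $\|\Lambda^2d\Phi\|\le1$ everywhere.

\begin{mthm}\label{C}
For every $m\ge3$ and $\varepsilon>0$ there is $\delta=\delta(m,\varepsilon)>0$ with the following property. Let $(M,g_M)$ be a closed spin $m$-manifold with $\scal_{g_M}\ge m(m-1)-\delta$, and let $\Phi\colon M\to\sphm$ be area-decreasing and of nonzero degree. Then there are a smooth metric $g$ with $|g-g_M|_{g_M}\le\varepsilon$ and a smooth function $w>0$ with $\int_Mw^2dV_g=1$ such that $\tilde g=w^{4/(m-2)}g$ satisfies
\[
\int_M\big|\Ric_{\tilde g}-(m-1)g\big|_g\,w^2\,dV_g\le\varepsilon .
\]
\end{mthm}

The stability theorems of Allen--Bryden--Kazaras \cite{ABK} and Hirsch--Zhang \cite{HZ} compare an almost extremal metric with the round one and assume isoperimetric or Poincar\'e control. Theorem~\ref{C} concerns the curvature and needs no such control.

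Finally, we make the Ricci-flat rigidity statement quantitative. Write $\scal^-=\max\{0,-\scal\}$.

\begin{mthm}\label{D}
Let $X$ be a compact manifold of dimension $m\ge3$, possibly with boundary, that admits no metric with positive scalar curvature and mean-convex boundary. Let $g_X$ be a metric with mean-convex boundary, and let $\delta>\|\scal^-_{g_X}\|_{L^{m/2}}$. For every $\eta\in(0,\eta_m]$ there is a unit-volume metric $\tilde g$, $\eta$-quasiconformal to $g_X$, with constant scalar curvature and totally geodesic boundary, such that
\[
\int_X|\Ric_{\tilde g}|\,dV_{\tilde g}\le C_m\,\frac\delta\eta .
\]
\end{mthm}

This applies to the compact counterparts of the connected sums in \cite{Liu26}. For instance, it applies to $(\mathbf T^{m-1}\times[0,1])\#M$ with $M$ closed and oriented, because the double admits no metric of positive scalar curvature; see \cite{SY79,Bi26}.

The proofs rest on one idea. The $L^1$ norm is dual to the uniform norm, so we want to improve a metric by uniformly bounded deformations for a definite time. Such deformations can destroy all regularity. We therefore first rescale the metric until it is almost flat at unit scale, and then run the Ricci--DeTurck flow with an added bounded forcing term. The flow keeps the metric regular for a time depending only on $m$, whatever the forcing. The forcing is chosen to increase the functional as fast as possible.

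The uniform estimate for the flow is due to Simon \cite{Si02}; see also \cite{KoL12}. Its use for scalar curvature of metrics that are only uniformly controlled goes back to Bamler \cite{Ba16} and Burkhardt-Guim \cite{BG19}. The monotonicity computation in Lemma~\ref{lem:mono} is a variant of those of Perelman \cite{Pe02} and of Fischer's conformal Ricci flow \cite{Fi04}.

\begin{remark}
Three natural goals are not reached here. We do not remove the spin hypothesis from Llarull's theorem for area-decreasing maps, which we regard as the main open question around \cite{Liu26}. For distance-decreasing maps it has been removed in \cite{WWXZ}. We do not treat $\sigma(M)>0$ in Theorem~\ref{A}. We also do not prove that the metrics $g_i$ converge to an Einstein space.
\end{remark}

\textbf{Notation.} Manifolds are smooth and connected, of dimension $m\ge3$. Norms of tensors are Hilbert--Schmidt norms, and $\Delta=\dv\nabla$. The letter $C$ denotes constants depending only on $m$, unless another dependence is displayed. We fix $p=2m+4$.

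\textbf{Plan of the paper.} Section~\ref{sec:prelim} contains the variational formulas. In Section~\ref{sec:main} we study the forced flow and prove Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}. Theorems~\ref{C} and~\ref{D} are proved in Section~\ref{sec:boundary}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section and the next, $M$ is closed and $L_g=-a\Delta_g+\scal_g$.

\subsection{Two functionals}
We treat two cases together.

\smallskip
\noindent(Y) The functional is $\J(g)=Y(g)$, on metrics with $Y(g)\le0$. The function $w>0$ is the unique solution of
\[
L_gw=\J(g)\,w^{\frac{m+2}{m-2}},\qquad\int_Mw^{\frac{2m}{m-2}}dV_g=1 .
\]

\noindent(P) We are given a potential $V_g(x)$, which is a smooth function of $x$ and of the value $g(x)$. The symmetric tensor $T_g$ is defined by $\frac d{ds}\big|_{s=0}V_{g+sh}=-\langle T_g,h\rangle_g$. The functional $\J(g)$ is the lowest eigenvalue of $L_g-V_g$, and $w>0$ is the eigenfunction with $\int_Mw^2dV_g=1$.

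\smallskip
In both cases we set
\[
\tilde g=w^{\frac4{m-2}}g,\qquad\phi=-2\log w,\qquad d\mu=w^2dV_g,\qquad
E=\begin{cases}\Rico_{\tilde g}&\text{in case (Y)},\\ \Ric_{\tilde g}-T_g&\text{in case (P)}.\end{cases}
\]
Note that $|E|_g\,d\mu=|E|_{\tilde g}\,dV_{\tilde g}$.

These equations make sense for metrics and functions of class $W^{2,p}$. At a positive solution $(w,\J)$, with $\J\le0$ in case (Y), their linearization in $(w,\J)$ is invertible. In case (P) this is the simplicity of the lowest eigenvalue. In case (Y) we may change $g$ conformally so that $w=1$, and up to a constant factor in the second component the linearization becomes
\[
(u,s)\longmapsto\Big(-a\Delta u-\frac4{m-2}\J u-s,\ \int_Mu\,dV\Big),
\]
which is invertible for $\J\le0$. By the implicit function theorem, $(w,\J)\in W^{2,p}\times\mathbf R$ and $E\in L^p$ depend smoothly on $g\in W^{2,p}$.

\begin{lemma}\label{lem:first}
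The first variation is $D\J_g[h]=-\int_M\langle E,h\rangle_g\,d\mu$.
\end{lemma}

\begin{proof}
Since $w$ is a critical point of the relevant quotient, we may keep it fixed. We have $\int wL_gw\,dV_g=\int\scal_{\tilde g}dV_{\tilde g}$, and the derivative of this integral is
\[
-\int_M\Big\langle\Ric_{\tilde g}-\frac12\scal_{\tilde g}\tilde g,\,h\Big\rangle_g\,d\mu .
\]
In case (Y), the normalization changes the coefficient $\frac12$ into $\frac12-\frac{m-2}{2m}=\frac1m$. In case (P), we have $\scal_{\tilde g}\tilde g=(V_g+\J)g$. This term cancels against the variation of the volume form in $\int(V_g+\J)w^2dV_g$, and the variation of $V_g$ contributes $\int\langle T_g,h\rangle\,d\mu$.
\end{proof}

\subsection{Variation in the Ricci direction}
The functionals need not increase under the Ricci flow of $g$. The main error is the variation in the direction
\[
k=\frac2{m-2}\,d\phi\otimes d\phi .
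\]

\begin{lemma}\label{lem:mono}
For every smooth metric $g$ and vector field $W$,
\begin{equation}\label{eq:mono}
D\J_g[-2\Ric_g+\mathcal L_Wg]\ \ge\ \int_M|E|^2d\mu+D\J_g[k]-e(g,W).
\end{equation}
Here $e(g,W)=0$ in case \textup{(Y)}. In case \textup{(P)},
\[
e(g,W)=C\sup_M\Big(|T_g|^2+\big(|W|+|d\phi|\big)\big(|dV_g|+|\nabla T_g|+|T_g||d\phi|\big)\Big),
\]
where $dV_g$ stands, in this formula only, for the differential of the function $V_g$.
\end{lemma}

\begin{proof}
Put $\Delta_\phi=\Delta-\langle\nabla\phi,\nabla\,\cdot\,\rangle$. The conformal change formula reads
\begin{equation}\label{eq:conf}
\Ric_{\tilde g}=\Ric_g+\nabla^2\phi+\frac1{m-2}\big(d\phi\otimes d\phi+(\Delta_\phi\phi)\,g\big).
\end{equation}
With $W'=W+\nabla\phi$, this gives
\[
-2\Ric_g+\mathcal L_Wg=-2\Ric_{\tilde g}+k+\mathcal L_{W'}g+\frac2{m-2}(\Delta_\phi\phi)\,g .
\]
In case (Y), $\J$ is invariant under diffeomorphisms and conformal changes. Hence the last two terms do not contribute, and the first contributes $2\int|E|^2d\mu$.

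In case (P), the first term contributes
\[
2\int_M\langle E,E+T_g\rangle\,d\mu\ge\int_M\big(|E|^2-|T_g|^2\big)\,d\mu .
\]
Since $\tr_gE=V_g+\J-\tr_gT_g$, integration by parts bounds the contribution of the last term by $C\sup|d\phi|\,(|\nabla V_g|+|\nabla T_g|)$.

It remains to treat $\mathcal L_{W'}g$. Regard $V_g$ as a fixed function on $M$. The lowest eigenvalue does not change when the metric and this function are pulled back by the same diffeomorphism. By Lemma~\ref{lem:first},
\[
\int_M\langle\Ric_{\tilde g},\mathcal L_{W'}g\rangle\,d\mu=-\int_MW'(V_g)\,d\mu .
\]
Moreover,
\[
\int_M\langle T_g,\mathcal L_{W'}g\rangle\,d\mu=-2\int_M\big(\dv T_g-T_g(\nabla\phi,\cdot)\big)(W')\,d\mu .
\]
Both terms are bounded by $e(g,W)$.
\end{proof}

\section{Proof of the quantitative theorem}\label{sec:main}

Call a metric $\bar g$ on $M$ \emph{$\eta$-flat} if its injectivity radius is at least $1/\eta$, and its curvature tensor and the first three covariant derivatives of that tensor have norm at most $\eta$. Every metric becomes $\eta$-flat after multiplication by a large constant.

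In this section $\bar g$ is $\eta$-flat and $h=g-\bar g$. Norms of $h$ and of forcing terms refer to $\bar g$, and H\"older norms are suprema over unit balls. We decrease $\eta_m$ finitely many times without comment, and always assume $\eta\le\eta_m$.

\subsection{The forced flow}
Let $W(g)^l=g^{ij}(\Gamma^l_{ij}-\bar\Gamma^l_{ij})$ be the DeTurck vector field, and set $\mathcal R(g)=-2\Ric_g+\mathcal L_{W(g)}g$. By Shi's formula \cite[Lemma~2.1]{Sh89}, for $|h|\le\frac12$ we have
\begin{equation}\label{eq:shi}
\mathcal R(g)=g^{ij}\bn_i\bn_jh+Q(x,h,\bn h),\qquad|Q|\le C\big(|\bn h|^2+\eta\big),
\end{equation}
with $Q$ smooth. A \emph{control} is a piecewise constant map $v$ from $[0,\eta]$ to the smooth symmetric $2$-tensors with $|v|\le\frac12$. We consider the equation
\begin{equation}\label{eq:flow}
\partial_tg=\mathcal R(g)+v(t),\qquad g(0)=\bar g .
\end{equation}

\begin{lemma}\label{lem:flow}
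For every control, \eqref{eq:flow} has a solution on $[0,\eta]$ that is smooth in space. It satisfies
\begin{equation}\label{eq:C1}
|h(t)|\le\eta,\qquad\|h(t)\|_{C^{1,1/2}}\le C\eta^{1/p},
\end{equation}
and
\begin{equation}\label{eq:W2p}
\int_0^\eta\|h(t)\|^p_{W^{2,p}(M)}\,dt\le C(\bar g).
\end{equation}
If $v$ takes its values in a fixed finite set, then $h$ and $\partial_th$ are bounded in every $C^j(M)$, independently of the times at which $v$ jumps.
\end{lemma}

\begin{proof}
The system is strictly parabolic, so it has a solution for a short time. As long as $|h|\le\eta_m$, \eqref{eq:shi} gives
\[
\big(\partial_t-g^{ij}\bn_i\bn_j\big)|h|^2\le-|\bn h|^2+2|h|\Big(C|\bn h|^2+C\eta+\frac12\Big)\le2|h| .
\]
The maximum principle yields $|h(t)|\le t$ on the interval of existence.

Let $[0,t_0]\subset[0,\eta]$ lie in that interval. Write $[u]$ for the supremum, over all unit balls $B$, of $\|u\|_{L^p(B\times[0,t_0])}$. The geometry of $\bar g$ is uniformly bounded and $h(0)=0$. The local $L^p$ estimate for the heat equation \cite{LSU} therefore gives
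\[
[\partial_th]+[\bn^2h]\le C\big([\partial_th-\bar\Delta h]+[h]\big).
\]
By \eqref{eq:shi},
\[
|\partial_th-\bar\Delta h|\le C\big(\eta|\bn^2h|+|\bn h|^2+1\big).
\]
The Gagliardo--Nirenberg inequality on unit balls gives
\[
\big[\,|\bn h|^2\big]\le C\eta\big([\bn^2h]+[1]\big).
\]
Since $[1]\le C\eta^{1/p}$, we can absorb the terms with second derivatives and obtain
\[
[\partial_th]+[\bn^2h]\le C\eta^{1/p}.
\]
This proves \eqref{eq:W2p}. Extend $h$ by zero to negative times. Since $1-(m+2)/p=\frac12$, the parabolic Sobolev embedding gives \eqref{eq:C1}.

Now $\bn h$ is bounded and the coefficients $g^{ij}$ are H\"older continuous. Differentiating \eqref{eq:flow} in space and applying the $L^p$ estimate repeatedly bounds all spatial derivatives of $h$. The bounds depend only on $\bar g$ and on bounds for the spatial derivatives of $v$. This proves the last assertion, and shows that the solution extends to $[0,\eta]$.
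\end{proof}

\subsection{The conformal factor}
The next lemma shows that the error $k$ in Lemma~\ref{lem:mono} is smaller than the available forcing.

\begin{lemma}\label{lem:grad}
There is a function $\omega$, depending only on $m$, with $\omega(\eta)\to0$ as $\eta\to0$ and the following property. Let $\bar g$ be $\eta$-flat, and let $g$ be a smooth metric satisfying \eqref{eq:C1}. In case \textup{(P)} assume also $|V_g|\le\eta$. Then
\[
\|d\phi\|_{C^{0,1/2}}\le\omega(\eta).
\]
\end{lemma}

\begin{proof}
Put $A=\Gamma-\bar\Gamma$ and $Z^l=g^{ij}A^l_{ij}-g^{il}A^j_{ij}$. Then
\[
\scal_g=\dv_gZ+q,\qquad\|Z\|_{C^{0,1/2}}+\|q\|_{C^0}\le C\eta^{1/p}.
\]
Hence $w$ solves
\begin{equation}\label{eq:weq}
\dv_g(a\nabla w-wZ)+Z(w)-qw=fw,
\end{equation}
where $f=-\J w^{4/(m-2)}\ge0$ in case (Y), and $f=-V_g-\J$ in case (P).

Take any sequence of such data with $\eta\to0$, together with arbitrary base points. In $\bar g$-normal coordinates at the base points, the metrics $g$ converge locally in $C^{1,1/2}$ to the Euclidean metric on $\mathbf R^m$. It suffices to prove that $d\phi\to0$ locally in $C^{0,1/2}$.

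We first show that $f\to0$ locally uniformly. In case (P), the quadratic form of $L_g-V_g$ is
\[
\int_M\big(a|du|^2-2uZ(u)+(q-V_g)u^2\big)\,dV_g .
\]
Completing the square gives $\J\ge-C\eta^{1/p}$, and testing with $u=1$ gives $\J\le C\eta^{1/p}$. The claim follows.

In case (Y), the function $u=f^{(m-2)/4}$ is a constant multiple of $w$, and it satisfies $L_gu+u^{(m+2)/(m-2)}=0$. Let $0\le\chi\le1$ be a cutoff function. Testing with $\chi^mu$ and using the Cauchy--Schwarz inequality, we find
\[
\int\chi^mu^{\frac{2m}{m-2}}\le C\int\chi^{m-2}u^2\big(|d\chi|^2+|Z|^2+|q|\big).
\]
By H\"older's inequality,
\[
\int\chi^mu^{\frac{2m}{m-2}}\le C\int_{\operatorname{supp}\chi}\big(|d\chi|^2+|Z|^2+|q|\big)^{m/2}.
\]
Thus, for each fixed $r$, the upper limit of $\int_{B_r}u^{2m/(m-2)}$ along the sequence is at most $C$, independently of $r$. The functions $u$ are subsolutions of \eqref{eq:weq} with $f$ replaced by $0$. They are therefore locally bounded, and then locally bounded in $C^{1,1/2}$ \cite[Theorems~8.17 and~8.32]{GT}. Every subsequential limit is a nonnegative subharmonic function in $L^{2m/(m-2)}(\mathbf R^m)$, so it vanishes by the mean value inequality. This proves the claim in case (Y).

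Now divide $w$ by its value at the base point. By the Harnack inequality and \cite[Theorem~8.32]{GT}, applied to \eqref{eq:weq}, the normalized functions are locally bounded in $C^{1,1/2}$. Every subsequential limit is a positive harmonic function on $\mathbf R^m$, and hence equals $1$. Finally,
\[
a\Delta_g(w-1)=\dv_g(wZ)+\big((q+f)w-Z(w)\big).
\]
Here $wZ\to0$ locally in $C^{0,1/2}$, and the last bracket tends to zero locally uniformly. The same Schauder estimate gives $w\to1$ locally in $C^{1,1/2}$, as required.
\end{proof}

\subsection{Choice of the control}

\begin{proposition}\label{prop:main}
Let $\bar g$ be $\eta$-flat, and let $\delta>0$ and $e\ge0$. Suppose that every smooth metric $g$ with $|g-\bar g|\le2\eta$ satisfies
\[
\J(g)\le\J(\bar g)+\delta,
\]
and also $Y(g)\le0$ in case \textup{(Y)} and $|V_g|\le\eta$ in case \textup{(P)}. Suppose further that $e(g,W(g))\le e$ whenever $g$ satisfies \eqref{eq:C1}. Then there is a smooth metric $g$ with
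\[
|g-\bar g|\le2\eta,\qquad\J(g)\ge\J(\bar g)-\delta-e\eta,\qquad\int_M|E|\,d\mu\le C\Big(\frac\delta\eta+e\Big).
\]
In case \textup{(Y)}, let $\bar g$ be invariant under a finite group. Then the hypotheses are needed only for invariant metrics, and $g$ can be chosen invariant.
\end{proposition}

\begin{proof}
Choose smooth symmetric tensors $v_1=0,v_2,v_3,\dots$ that are uniformly dense in $\{v\in C^0:|v|\le\frac12\}$. Set
\[
\Psi_N(g)=\max_{j\le N}D\J_g[v_j]\ \ge0 .
\]
Below, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ with $\bar g$ and $\eta$ fixed, uniformly in $t$.

\emph{Step 1: the control.} Fix $N$, and consider controls with values in $\{v_1,\dots,v_N\}$. By the last assertion of Lemma~\ref{lem:flow}, the functions $t\mapsto D\J_{g(t)}[v_j]$ with $j\le N$ have a modulus of continuity that does not depend on the control. Divide $[0,\eta]$ into intervals on which each of them varies by at most $1/N$.

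We define the control on these intervals successively. On each one we use a tensor $v_j$ that realizes $\Psi_N$ at the left endpoint. The resulting solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:greedy}
D\J_{g(t)}[v(t)]\ge\Psi_N(g(t))-\frac2N\qquad\text{for all }t .
\end{equation}

\emph{Step 2: the rate of increase.} By Lemma~\ref{lem:grad}, we have $|2k|\le\frac12$ along the solution. Moreover, the tensors $-2k$ lie in a bounded subset of $C^{0,1/2}$ that does not depend on $N$ or $t$. This set is precompact in $C^0$. Hence $-2k$ is within uniform distance $\tau_N=o(1)$ of some $v_j$ with $j\le N$. By Lemma~\ref{lem:first},
\[
D\J_g[k]\ge-\frac12\Psi_N(g)-C\tau_N\int_M|E|\,d\mu .
\]
We have $\mu(M)\le C(\bar g)$, by H\"older's inequality in case (Y) and by normalization in case (P). Therefore
\[
C\tau_N\int_M|E|\,d\mu\le\int_M|E|^2d\mu+o(1).
\]
Combining these inequalities with \eqref{eq:mono} and \eqref{eq:greedy}, we obtain
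\begin{equation}\label{eq:rate}
\frac d{dt}\J(g(t))\ge\frac12\Psi_N(g(t))-e-o(1)
\end{equation}
away from the finitely many jumps of $v$. It follows that
\[
\J(g(t))\ge\J(\bar g)-e\eta-o(1),\qquad
\frac1\eta\int_0^\eta\Psi_N(g(t))\,dt\le2\Big(\frac\delta\eta+e\Big)+o(1).
\]
Apply Chebyshev's inequality to the last bound and to \eqref{eq:W2p}. We find a time $t_N$ such that $g_N=g(t_N)$ satisfies
\begin{equation}\label{eq:good}
\Psi_N(g_N)\le6\Big(\frac\delta\eta+e\Big)+o(1),\qquad\|g_N\|_{W^{2,p}}\le C(\bar g,\eta).
\end{equation}

\emph{Step 3: the limit $N\to\infty$.} Let $w_N$, $\mu_N$ and $E_N$ be the data associated with $g_N$. By Lemma~\ref{lem:grad} and the normalization, $w_N$ is bounded above and away from zero, independently of $N$. The numbers $\J(g_N)$ are bounded, and $\scal_{g_N}$ is bounded in $L^p$. Elliptic estimates therefore bound $w_N$ in $W^{2,p}$.

Pass to a subsequence along which $\J(g_N)$ converges, and $g_N\to g_\infty$ and $w_N\to w_\infty$ weakly in $W^{2,p}$ and strongly in $C^1$. The limit solves the equation in (Y) or (P), with the constant $\lim\J(g_N)$. The tensor $E_N$ is an affine function of the second derivatives of $g_N$ and $w_N$, with uniformly convergent coefficients. Hence $E_N\to E_\infty$ weakly in $L^p$. By \eqref{eq:good}, for every $j$,
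\[
-\int_M\langle E_\infty,v_j\rangle_{g_\infty}\,d\mu_\infty\le6\Big(\frac\delta\eta+e\Big).
\]
By the density of the $v_j$, this gives
\[
\int_M|E_\infty|\,d\mu_\infty\le C\Big(\frac\delta\eta+e\Big).
\]

Finally, approximate $g_\infty$ strongly in $W^{2,p}$ by smooth metrics. By Section~\ref{sec:prelim}, the functions $w$, the values of $\J$ and the tensors $E$ converge in $W^{2,p}$, $\mathbf R$ and $L^p$ respectively. Since $\delta>0$ and $|g_\infty-\bar g|\le\eta$, a sufficiently close approximation has all the asserted properties.

In the presence of a finite group, choose the $v_j$ dense among invariant tensors. By uniqueness, $g(t)$, $w$, $k$ and $E$ are then invariant. By averaging, invariant tensors suffice to compute the $L^1$ norm of $E_\infty$, and the final smooth approximations can be taken invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose a constant $\Lambda$ so large that $\bar g=\Lambda g_M$ is $(\eta/2)$-flat. Every metric $g$ on $M$ satisfies
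\[
Y(g)\le\sigma(M)\le Y(\bar g)+\delta .
\]
Apply Proposition~\ref{prop:main} in case (Y), with $e=0$ and with $\eta/2$ in place of $\eta$. Let $g$ be the resulting metric and $\tilde g$ its Yamabe metric. Then $\tilde g$ is conformal to $\Lambda^{-1}g$, and $|\Lambda^{-1}g-g_M|_{g_M}\le\eta$. Furthermore,
\[
\scal_{\tilde g}=Y(g)\ge\sigma(M)-2\delta,\qquad
\int_M|\Rico_{\tilde g}|\,dV_{\tilde g}=\int_M|E|\,d\mu\le C\,\frac\delta\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{B} with $\eta=\eta_m$ and $\delta=1/i$ to a metric whose Yamabe constant is at least $\sigma(M)-1/i$. The resulting metrics have unit volume and constant scalar curvature in $[\sigma(M)-2/i,\sigma(M)]$. Their trace-free Ricci tensors tend to zero in $L^1$.
\end{proof}

\section{Two examples and the limits of the estimate}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
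(1) Let $t\in\mathbf R/2\pi\mathbf Z$, and choose the other $m-1$ circles so that the total volume is one. For an integer $j\ge1$, put
\[
g=dt^2+e^{2u}dx^2+e^{-2u}dy^2+g_{\mathbf T^{m-3}},\qquad u(t)=j^{-3/2}\sin jt .
\]
Then $\scal_g=-2(u')^2\in[-2/j,0]$, so $-2/j\le Y(g)\le0$. By uniqueness, the function $w$ in (Y) depends only on $t$. At a maximum of $w$, its equation gives $|Y(g)|\,w^{4/(m-2)}\le2/j$. Hence $|w''|\le Cw/j$, and the normalization forces $w\to1$ uniformly as $j\to\infty$.

Let $e_x$ and $e_y$ be the $g$-unit vectors in the directions $x$ and $y$. By \eqref{eq:conf},
\[
E(e_x,e_x)-E(e_y,e_y)=-2u''+2\phi'u'=-2w^{-2}(w^2u')' .
\]
Thus $\int|E|\,d\mu$ is at least a fixed multiple of the total variation of $w^2u'$. The function $u'$ passes between $j^{-1/2}$ and $-j^{-1/2}$ exactly $2j$ times. This variation is therefore at least $j^{1/2}$ for large $j$.

(2) Let $X$ be a minimal complex surface of general type, and let $M=X\#\ell\,\overline{\mathbf{CP}}{}^2$ with $\ell\ge1$. LeBrun proved that $\sigma(M)=-4\pi\sqrt{2c_1^2(X)}$ \cite{LeB99}. He also proved \cite{LeB01} that every metric on $M$ satisfies
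\[
\int_M|\Ric|^2\,dV\ge8\pi^2\big(c_1^2(X)+\ell\big).
\]
For unit-volume metrics of constant scalar curvature tending to $\sigma(M)$, it follows that
\[
\liminf\int_M|\Rico|^2\,dV\ge8\pi^2\big(c_1^2(X)+\ell\big)-\frac14\sigma(M)^2=8\pi^2\ell>0 .\qedhere
\]
\end{proof}

\begin{remark}
For $\ell\ge c_1^2(X)/3$, the manifolds in (2) admit no Einstein metric at all \cite{LeB01}. Theorem~\ref{A} applies to them nevertheless.
\end{remark}

\section{Llarull's theorem and the boundary theorem}\label{sec:boundary}

For a metric $g$ on $M$, let $\lambda_1,\dots,\lambda_m$ be the singular values of $d\Phi$. We use the following form of Llarull's theorem. If $M$ is closed and spin and $\deg\Phi\ne0$, then no metric on $M$ satisfies
\begin{equation}\label{eq:llarull}
\scal_g>2\sum_{i<j}\lambda_i\lambda_j\qquad\text{everywhere}.
\end{equation}
This is what the curvature estimate of \cite{Ll98} proves in even dimensions, and that of \cite{LSW24} in odd dimensions; see also \cite{Gr23}.

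\begin{proof}[Proof of Theorem~\ref{C}]
Consider case (P) with the potential
\[
V_g=\binom m2+|\Lambda^2d\Phi|_g^2=\sum_{i<j}\big(1+\lambda_i^2\lambda_j^2\big).
\]
In a frame of singular vectors, $T_g$ is diagonal with entries $\sum_{j\ne i}\lambda_i^2\lambda_j^2$.

We have $V_g\ge2\sum_{i<j}\lambda_i\lambda_j$. If $\J(g)>0$, then $\tilde g$ satisfies \eqref{eq:llarull}, because $\scal_{\tilde g}=w^{-4/(m-2)}(V_g+\J(g))$ and each product $\lambda_i\lambda_j$ is multiplied by the same factor $w^{-4/(m-2)}$. Thus $\J(g)\le0$ for every $g$. Since $\Phi$ is area-decreasing for $g_M$, we also have $V_{g_M}\le m(m-1)$, and hence $\J(g_M)\ge-\delta$.

Fix a small $\eta$. We apply Proposition~\ref{prop:main} to $\bar g=\Lambda g_M$, with $\Lambda$ large, and to the potential $V'_g=\Lambda^{-1}V_{\Lambda^{-1}g}$. The corresponding functional is $\Lambda^{-1}\J(\Lambda^{-1}g)$, and the corresponding tensor is $T'_g=T_{\Lambda^{-1}g}$.

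The quantities $V$ and $T$ depend on $\Phi$ only through the pullback of the curvature tensor of $\sphm$. That tensor has $g_M$-norm at most $C$, because $\Phi$ is area-decreasing. For metrics satisfying \eqref{eq:C1}, we therefore have
\[
|V'_g|+|T'_g|\le C\Lambda^{-1},\qquad
|\nabla V'_g|+|\nabla T'_g|\le\Lambda^{-1}\big(C\eta^{1/p}+C(g_M,\Phi)\Lambda^{-1/2}\big).
\]
The first bound holds whenever $|g-\bar g|\le2\eta$. We also have $|W(g)|\le C\eta^{1/p}$ and, by Lemma~\ref{lem:grad}, $|d\phi|\le C\omega(\eta)$. For $\Lambda$ large, the hypotheses of the proposition thus hold with $\Lambda^{-1}\delta$ in place of $\delta$ and with
\[
e=\Lambda^{-1}\omega_1(\eta),\qquad\omega_1(\eta)=C\big(\eta^{1/p}+\omega(\eta)\big)^2 .
\]
After scaling back, we obtain a metric $g$ with $|g-g_M|_{g_M}\le2\eta$ and
\begin{equation}\label{eq:theta}
|\J(g)|+\int_M|\Ric_{\tilde g}-T_g|\,d\mu\le C\Big(\frac\delta\eta+\omega_1(\eta)\Big)=:\theta .
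\end{equation}

It remains to compare $T_g$ with $(m-1)g$. Put $D=\sum_{i<j}(1-\lambda_i^2\lambda_j^2)$. Then
\[
\tr_g(\Ric_{\tilde g}-T_g)=V_g+\J(g)-2\sum_{i<j}\lambda_i^2\lambda_j^2=D+\J(g).
\]
By \eqref{eq:theta}, $\int|D|\,d\mu\le C\theta$. Each $\lambda_i^2\lambda_j^2$ is at most $1+C\eta$, so
\[
|T_g-(m-1)g|\le C\sum_{i<j}\big|1-\lambda_i^2\lambda_j^2\big|\le C(|D|+\eta).
\]
Therefore
\[
\int_M|\Ric_{\tilde g}-(m-1)g|\,d\mu\le C(\theta+\eta).
\]
The theorem follows by choosing first $\eta$ and then $\delta$ small, depending only on $m$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If $\partial X=\varnothing$, then $\sigma(X)\le0$, and H\"older's inequality gives $Y(g_X)\ge-\delta$. The assertion follows from Theorem~\ref{B}.

Otherwise let $M$ be the double of $X$, with its reflection. Every reflection-invariant metric on $M$ has $Y\le0$. Indeed, if $Y>0$, the first eigenfunction of the conformal Laplacian would give an invariant metric of positive scalar curvature. Its restriction to $X$ would have totally geodesic boundary, contrary to the hypothesis.

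The doubled metric has a corner along $\partial X$, and the jump of mean curvature has the favorable sign. Miao's mollification \cite{Mi02}, performed with an even kernel, gives invariant metrics $g_s$ with the following properties. They converge uniformly to the doubled metric as $s\to0$. They agree with it outside a collar of width $O(s)$. Their scalar curvatures are bounded below independently of $s$. After a further invariant $C^2$-small approximation they are smooth. For small $s$ we then have
\[
Y(g_s)\ge-\|\scal^-_{g_s}\|_{L^{m/2}}\ge-2\delta .
\]

Apply the invariant form of Proposition~\ref{prop:main} to a large multiple of $g_s$, with $\eta/4$ in place of $\eta$ and $2\delta$ in place of $\delta$. We obtain an invariant Yamabe metric $\tilde g$ with
\[
-4\delta\le\scal_{\tilde g}\le0,\qquad\int_M|\Rico_{\tilde g}|\,dV_{\tilde g}\le C\,\frac\delta\eta .
\]
For small $s$, its restriction to $X$ is $\eta$-quasiconformal to $g_X$. The boundary is the fixed point set of an isometry, so it is totally geodesic. The restriction has volume $\frac12$, and rescaling it to unit volume completes the proof.
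\end{proof}

\end{document}
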